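\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{qst*}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.}

\begin{document}

\title{Privalov spectra: squares and $\Lambda(p)$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nonzero integrable function on the circle cannot vanish on a set of positive measure if its negative frequencies are values of finitely many nonlinear polynomials, or form a $\Lambda(p)$ set with $p>2$. The positive frequencies are unrestricted. For $\Lambda(p)$ sets and polynomials of even degree the same holds for arbitrary trigonometric series. In particular $\{\pm k^2+O(1)\}$ is a spectrum of uniqueness, and the $O(1)$ is sharp.
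\end{abstract}
\maketitle

\section{Introduction}

\subsection{Uniqueness on sets of positive measure}

Following Kozma and Olevskii \cite{KO12}, call $\Lambda\subset\ZZ$ a \emph{Privalov spectrum} if a series
\begin{equation}\label{eq:series}
\sum_{n\in\Lambda}c(n)e^{int}
\end{equation}
whose symmetric partial sums tend to zero on a set of positive measure must be trivial. There are two classical sources of such sets. One is analyticity: by Privalov's theorem \cite{K80}, $\ZZ^+=\{0,1,\dotsc\}$ is a Privalov spectrum. The other is lacunarity. Zygmund \cite{Z68} treated Hadamard gaps, and Mikheev \cite{Mi75} all $\Lambda(p)$ sets with $p>2$. These are the sets $Q$ such that $\|H\|_p\le C\|H\|_2$ for all trigonometric polynomials $H$ with spectrum in $Q$.

At the other extreme stand the \emph{Menshov spectra}, for which every measurable function is the almost everywhere sum of a series (\ref{eq:series}). They are never Privalov spectra, and they can be very sparse. For instance, for any $w(k)\to\infty$ there is one of the form $\{\pm k^2+o(w(k))\}$, although there is none of the form $\{\pm k^2+O(1)\}$ \cite{KO01}.

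Which negative frequencies may be added to $\ZZ^+$ without losing uniqueness? This problem is raised in \cite{KO12}, where unpublished work of Nazarov on it is mentioned. That paper obtains uniqueness when the added frequencies are $-2^k$ or grow very fast. It proves that adding a superexponential sequence never produces a Menshov spectrum, and conjectures the same for Hadamard sequences. We show that uniqueness persists far beyond this range, for frequencies of polynomial growth.

\begin{thm}\label{thm:main}
Let $Q\subset\ZZ$ be a $\Lambda(p)$ set for some $p>2$, let $P_1,\dotsc,P_s$ be polynomials with integer coefficients, each of degree at least $2$, and put
\[
\Lambda=\ZZ^+\cup Q\cup P_1(\ZZ)\cup\dotsb\cup P_s(\ZZ).
\]
\begin{enumerate}
\item[(a)] A function $f\in L^1(\TT)$ with spectrum in $\Lambda$ which vanishes on a set of positive measure is zero.
\item[(b)] If all the degrees are even (in particular, if $s=0$), then $\Lambda$ is a Privalov spectrum.
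\end{enumerate}
\end{thm}

Thus $\ZZ^+\cup\{-k^2+O(1)\}$ is a Privalov spectrum. By the result of \cite{KO01} just quoted, no larger perturbation can be allowed. We have not found even the case of $f\in L^2$ with spectrum in $\{\pm k^2\}$ in the literature. It is not covered by Mikheev's theorem, since Rudin's question \cite{R60} whether the squares form a $\Lambda(p)$ set for some $p>2$ is open; see \cite{D26} for recent progress.

For $Q$ one may take any Sidon set, or one of Bourgain's sets \cite{B89} with $N^{1-\eps}$ elements in $[-N,0]$. Hadamard sequences are Sidon sets, so the conjecture of \cite{KO12} is also included.

Theorem \ref{thm:main} is deduced in \S\ref{sec:main} from two independent results, one arithmetic and one analytic.

\subsection{Spectra which are thin modulo primes}

\begin{defn*}
A set $S\subset\ZZ$ is \emph{thin} if there is a $\sigma<1$ such that, for infinitely many primes $\ell$, it meets at most $\sigma\ell$ residue classes modulo $\ell$.
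\end{defn*}

\begin{thm}\label{thm:thin}
Let $S$ be thin and let $E\subset\TT$ have positive measure. Then almost every $t$ has the following property. For every periodic sequence $\lambda(n)$ there are finitely many $\beta_k\in2\pi\mathbb{Q}$ and $c_k\in\CC$ such that
\[
t+\beta_k\in E,\qquad \lambda(n)=\sum_kc_ke^{in\beta_k}\quad\forall n\in S.
\]
\end{thm}

For $\lambda\equiv1$ this is a finite interpolation formula $f(t)=\sum c_kf(t+\beta_k)$, with nodes in $E$, valid for all trigonometric polynomials $f$ with spectrum in $S$. So, for example, a series $\sum c_ke^{ik^2t}$ which converges on a set of positive measure converges almost everywhere.

Congruences were used by Meyer \cite{Me68} to construct Riesz sets, and by Aleksandrov \cite{A97a} to rule out pseudocontinuation across the whole circle for spectra such as the squares; see also \cite{A97b}. When the normalized measure of $E$ exceeds $\sigma$, theorem \ref{thm:thin} follows quickly from Chebotarev's theorem on the minors of the Fourier matrix \cite{SL96,T05}, and we claim no novelty there. For the squares that argument stops at measure $\frac12$. The point of the theorem, which is proved in \S\ref{sec:thin}, is that $E$ may be arbitrarily small.

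\subsection{A gap theorem for boundary values}

\begin{thm}\label{thm:gap}
Let $Q$ be a $\Lambda(p)$ set of positive integers, $p>2$, and let
\[
h(t)=\sum_{q\in Q}a_qe^{-iqt}\in L^2(\TT).
\]
If $G$ is analytic in the unit disk and has non-tangential limit $-h$ on a set of positive measure, then $h=0$ and $G=0$.
\end{thm}

No growth condition is imposed on $G$. The closest earlier results known to us are those of Aleksandrov \cite{A96} and J\"oricke \cite{J83}. The first allows all $\Lambda(1)$ sets, but concerns continuation of bounded characteristic across the whole circle. The second allows sets of positive measure, but requires very large gaps.

In \cite{KO12} Privalov's argument is applied at a single scale, at which the tail of the series drops abruptly. A general $h$ has no such scale. We show instead that every scale uses up a small new portion of the circle, and that these portions have a divergent sum. The proof is in \S\ref{sec:gap}.

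\section{Lemmas}

We write $|E|$ for normalized Lebesgue measure on $\TT$, and $\int_E$ for the integral with respect to it. The $L^2(\TT)$ norm is $\|\cdot\|$, and $\Pi$ is the projection onto the negative frequencies. The letter $\ell$ always denotes a prime.

\subsection{Zeros modulo a prime}

The case $m=1$ of the first lemma is Chebotarev's theorem. Its proof combines the usual reduction modulo $\ell$ (compare \cite{T05}) with the Wronskian argument by which Guruswami and Kopparty \cite{GK16} construct subspace designs.

\begin{lem}\label{lem:windows}
Let $X$ be an $m$-dimensional space of complex functions on $\ZZ/\ell$, $m\ge1$, all with spectrum in a given set of $s$ residues. Put
\[
X_a=\{x\in X:x(a)=x(a+1)=\dots=x(a+m-1)=0\}.
\]
Then $\sum_{a\in\ZZ/\ell}\dim X_a\le m(s-1)$.
\end{lem}

\begin{proof}
Extend the $\ell$-adic absolute value to $\CC$. Let $\mathcal O$ be its unit ball and $\kappa$ the residue field, which has characteristic $\ell$. For a space $W$ of functions on $\ZZ/\ell$, let $\overline W$ be the space of reductions of its $\mathcal O$-valued elements. Then $\dim_\kappa\overline W=\dim W$. Indeed, normalize a nonzero element of $W$ so that its largest value is $1$, pass to the subspace vanishing at that point, and repeat. This gives an $\mathcal O$-valued basis in triangular form.

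Let $W$ be the space of all functions with the given spectrum. Then $\overline W$ is invariant under $Dx(a)=x(a+1)-x(a)$. In characteristic $\ell$ we have $D^\ell=0$, hence $D^s=0$ on the $s$-dimensional space $\overline W$. Every function $\ZZ/\ell\to\kappa$ is a polynomial of degree less than $\ell$, and $D$ lowers the degree of a non-constant one by exactly $1$. So $\overline W$, and with it $\overline X$, consists of polynomials of degree less than $s$.

For a basis $x_1,\dotsc,x_m$ of $\overline X$ consider the polynomial
\[
w(z)=\det\big(x_i(z+k)\big)=\det\big(D^kx_i(z)\big),\qquad 1\le i\le m,\quad 0\le k<m.
\]
Its degree is at most $m(s-1)$, and a change of basis multiplies it by a nonzero constant. If the $x_i$ are monic of distinct degrees $d_i$, its leading coefficient is $\prod_{i<j}(d_j-d_i)\ne0$. If the basis begins with a basis of $\overline{X_a}$, then $\dim X_a$ rows are divisible by $z-a$. Counting the zeros of $w$ gives the lemma.
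\end{proof}

\begin{lem}\label{lem:span}
Let $Y$ be a finite-dimensional complex space. Let $K(t)$, $t\in\TT$, be a measurable family of subspaces of $Y$ taking countably many values. Assume that
\begin{equation}\label{eq:stable}
\int_\TT\dim\frac{K(t)+Y_0}{Y_0}\ge\delta\dim\frac{Y}{Y_0}\qquad\text{for every subspace }Y_0\subset Y,
\end{equation}
and let $0<\delta'<\delta$. Then there are sets $F_\ell\subset\TT$, with $|F_\ell|\to1$ as $\ell\to\infty$, such that for every $t\in F_\ell$ and every $R\subset\ZZ/\ell$ with $\#R\le\delta'\ell$ the vectors
\[
\big(e^{2\pi ira/\ell}y\big)_{r\in R},\qquad a\in\ZZ/\ell,\quad y\in K(t+2\pi a/\ell),
\]
span $Y^R$.
\end{lem}

\begin{proof}
Put $\eps=(\delta-\delta')/2$. Choose distinct values $K_1,\dotsc,K_n$ of $K$, taken on sets $B_1,\dotsc,B_n$ of total measure at least $1-\eps$. Let $\nu_i(t)$ be the proportion of those $a\in\ZZ/\ell$ for which
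\[
t+2\pi(a+k)/\ell\in B_i\qquad\text{for all }0\le k<\dim Y.
\]
Translation is continuous in $L^1$, and by Parseval's identity the average of $\one_{B_i}(t+2\pi a/\ell)$ over $a$ tends to $|B_i|$ in $L^2$. Hence $\nu_i\to|B_i|$ in $L^1$. Let $F_\ell$ be the set where $\sum_i|\nu_i(t)-|B_i||\le\eps$.

Suppose the conclusion fails for some $t\in F_\ell$ and some $R$. Then there are $g_r\in Y^*$, not all zero, such that the function
\[
x_y(a)=\sum_{r\in R}e^{2\pi ira/\ell}g_r(y)
\]
vanishes at $a$ whenever $y\in K(t+2\pi a/\ell)$. Let $X$ be the image of the map $y\mapsto x_y$, so that $1\le m:=\dim X\le\dim Y$. Let $m_i\le m$ be the dimension of the image of $K_i$. If $a$ is counted in $\nu_i(t)$, that image lies in $X_a$. Using (\ref{eq:stable}), with $Y_0$ the kernel of the map, we get
\[
\sum_a\dim X_a\ge\ell\sum_i\nu_i(t)m_i\ge\ell(\delta-2\eps)m\ge m\cdot\#R.
\]
This contradicts lemma \ref{lem:windows}.
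\end{proof}

\subsection{Privalov domains}

We pass from the disk to the upper half-plane by $z=e^{iw}$, $w=t+iy$, so all functions are $2\pi$-periodic in $t$. Let $\Po_y$ denote the Poisson integral at height $y$. Fix a closed set $E\subset\TT$ with $|E|>0$, and put
\[
d(t)=\operatorname{dist}(t,E),\qquad E_y=\{t:d(t)\le y\},\qquad\Omega_\eta=\{t+iy:y>\max(\eta,d(t))\}.
\]
The boundary of $\Omega_\eta$ consists of the \emph{base} $E_\eta+i\eta$ and the \emph{sides} $\{t+id(t):t\notin E_\eta\}$. We shall also use
\[
\omega(y)=\sup_{0<s\le y}\|\Po_s\one_E-\one_E\|_{L^1},\qquad\varphi_x(\rho)=\frac{\log^+(e^x\rho)}{x}.
\]
Note that $\omega(y)\to0$ as $y\to0$. For $0\le\rho\le1$, the number $\varphi_x(\rho)$ lies in $[0,1]$ and is non-decreasing in $x>0$.

The function $V$ in the next lemma is a version of Carleman's quenching function.

\begin{lem}\label{lem:V}
Let $\eta\ge0$ and $x>0$. Let $\Phi$ be analytic in $\Omega_\eta$ and continuous on its closure, with $|\Phi|\le1$. Let $\|H\|\le1$, and assume that $W(t)=\Phi(t+i\eta)+H(t)$ satisfies $|W|\le1$ on $E_\eta$. Define
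\[
b=\begin{cases}\varphi_x(|W|)&\text{on }E_\eta,\\ 2&\text{elsewhere,}\end{cases}\qquad u(t+iy)=\Po_{y-\eta}b(t),\qquad V=e^{-x(u+i\widetilde u)},
\]
where $\widetilde u$ is the harmonic conjugate. Then:
\begin{enumerate}
\item[(i)] $\|\Pi(V(\cdot+i\eta)H)\|\le Ce^{-x}$, with an absolute constant $C$;
\item[(ii)] if $0<x'\le x$, $y>\eta$ and $t\in E_y$, then
\[
\varphi_{x'}(|\Phi(t+iy)|)\le u(t+iy)+\frac{e^{x'}}{x'}\Po_{y-\eta}|H|(t).
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $t\notin E_\eta$, the open interval of radius $d(t)-\eta$ about $t$ misses $E_\eta$. Hence the Poisson integral of $\one_{\TT\setminus E_\eta}$, taken from the line $y=\eta$, is at least $\frac12$ on the sides. In particular $|V|\le e^{-x}$ there.

Let $g$ be a polynomial in $e^{iw}$ without constant term. The integral of $V\Phi g\,dw$ over one period of $\partial\Omega_\eta$ is zero: shift the contour upwards, apply Cauchy's theorem, and use dominated convergence. By the maximal theorem, the sides contribute at most $Ce^{-x}\|g(\cdot+i\eta)\|$. So the same bound holds for the base. On the base $VH=VW-V\Phi$ and $|VW|\le e^{-x}$, while on the rest of the line $y=\eta$ we have $|V|=e^{-2x}$. Therefore, on this line, $|\int_\TT VHg|\le Ce^{-x}\|g\|$, which is (i).

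For (ii), let $\psi=\varphi_{x'}(|\Phi(\cdot+i\eta)|)$ on $E_\eta$ and $\psi=2$ elsewhere. This function is lower semicontinuous, and its Poisson integral is at least $1$ on the sides. By the maximum principle, that integral majorizes the bounded subharmonic function $\varphi_{x'}(|\Phi|)$ in $\Omega_\eta$. Finally, $\log^+(A+B)\le\log^+A+B$ and $\varphi_{x'}(|W|)\le\varphi_x(|W|)$ give $\psi\le b+e^{x'}|H|/x'$.
\end{proof}

\subsection{$\Lambda(p)$ sets}

Fix a $\Lambda(p)$ set $Q$, $p>2$. From here on, constants may depend on $Q$ and $E$. We use Mikheev's theorem \cite{Mi75} (see also \cite{HJ94}) in the following form:

\medskip
\noindent\emph{If $|E|>0$, there is a $C$ such that $\|H\|^2\le C\int_E|H|^2$ for every $H\in L^2$ with spectrum in $Q$.}
\medskip

Split this integral according to whether $|H|\ge c_0\|H\|$, and apply H\"older's inequality and the $\Lambda(p)$ property. This gives a $c_0>0$ such that
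\begin{equation}\label{eq:Z}
|\{t\in E:|H(t)|\ge c_0\|H\|\}|\ge2c_0
\end{equation}
for every $H\in L^2$ with spectrum in a translate of $-Q$. Nothing else about $Q$ will be used.

The next lemma says that an analytic multiplier which almost removes the negative frequencies of such an $H$ must be small on a definite part of $E$.

\begin{lem}\label{lem:main}
There are positive constants $c_1,C_1,y_*$ with the following property. Let $A\ge1$ and let $M$ be a positive integer. Let $H\in L^2$ have negative spectrum, contained in a translate of $-Q$. Denote by $H_1$ and $H_2$ its parts with frequencies less than $-M$ and less than $-3M$. Let $V$ be analytic in $y>0$, with $0<|V|\le1$, and put $v=\log(1/|V|)$. Assume that $\rho:=\|H_1\|>0$ and
\[
\|H\|\le20e^{2A}\rho,\qquad\|H_2\|\le20e^{-A}\rho,\qquad\|\Pi(VH)\|\le e^{-C_1A}\rho.
\]
Then
\[
\int_E\min\big(v(t+iy),A\big)\ge c_1A\qquad\text{whenever }\ C_1A/M\le y\le y_*.
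\]
\end{lem}

\begin{proof}
Normalize so that $\rho=1$. Choose $y_*\le1$ with $\omega(y_*)\le c_0/2$, and assume $C_1\ge1$ and $C_1A/M\le y_*$. It is enough to find a constant $0<c\le1$, a height $y_1\le C_1A/M$ and a set $F\subset E$ such that
\begin{equation}\label{eq:F}
|F|\ge c_0,\qquad v(t+iy_1)\ge cA\quad\forall t\in F.
\end{equation}
Indeed, $v$ is non-negative and harmonic, so $\min(v(\cdot+iy),A)\ge cA\,\Po_{y-y_1}\one_F$. Moreover $\int_E\Po_{y-y_1}\one_F=\int_F\Po_{y-y_1}\one_E\ge c_0/2$.

\smallskip
\emph{Case 1: $A\ge A_0$}, where $A_0$ is a large constant. Put $H'=H-H_2$ and $R=\Pi(VH')$. Both have spectrum in $[-3M,-1]$. In the half-plane we have $VH'=R+\Psi$, where $\Psi$ belongs to the Hardy space and $\|\Psi\|\le20e^{2A}$. Put $y_1=A/M$ and $y_0=y_1/12$. Then
\[
\|H'(\cdot+iy_0)\|\le20e^{9A/4},\qquad\|R(\cdot+iy_0)\|\le21e^{-3A/4}.
\]
For $\mu\in[M,3M]$ define
\[
k(s)=\frac{\mu}{\sqrt{12\pi A}}\exp\Big(i\mu s-\frac{\mu^2s^2}{12A}\Big),\qquad T(t)=\int_{\mathbb R}H'(t+s+iy_0)k(s)\,ds.
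\]
The kernel multiplies the coefficient of $e^{-iqt}$ by $\exp(-3A(q-\mu)^2/\mu^2)$, which is at least $e^{-3}$ when $|q-\mu|\le M/\sqrt A$. At most $2\sqrt A$ such windows cover $[M,3M]$, and $\|H_1-H_2\|\ge\frac12$. So we may choose $\mu$ with $\|T\|\ge A^{-1/4}/C$.

Put $L=6A/\mu$, and consider the rectangle $\{s+i\eta:|s|\le L,\ 0\le\eta\le L\}$. In it
\[
|k(s+i\eta)|\le\frac{\mu}{\sqrt{12\pi A}}\exp\Big(-\frac{\mu\eta}2-\frac{\mu^2s^2}{12A}\Big).
\]
Let $\Gamma$ be the union of its top and its two vertical sides. The integrals of $|k|$ over $\Gamma$ and over $\mathbb R\setminus[-L,L]$ are both at most $C\sqrt A\,e^{-3A}$.

Suppose $v(t+iy_1)<cA$, where $c$ is a small absolute constant. Since $L\le6y_1$, Harnack's inequality gives $1/|V|\le e^{A/4}$ on the rectangle translated by $t+iy_0$. On $[-L,L]$ write $H'=R/V+\Psi/V$, and move the integral of the second term to $\Gamma$. With $w=t+iy_0$ we obtain
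\begin{multline*}
|T(t)|\le\int_{|s|>L}|H'(w+s)k(s)|\,ds+e^{A/4}\int_{\mathbb R}|R(w+s)k(s)|\,ds\\+e^{A/4}\int_\Gamma|\Psi(w+s)k(s)|\,|ds|.
\end{multline*}
By Minkowski's inequality the right side, as a function on $\TT$, has norm at most $Ce^{-A/2}$. So if $A_0$ is large, the set where both $v(t+iy_1)<cA$ and $|T(t)|\ge c_0\|T\|$ has measure at most $c_0$. Applying (\ref{eq:Z}) to $T$ gives (\ref{eq:F}).

\smallskip
\emph{Case 2: $A<A_0$.} Now $\|H\|\le B:=20e^{2A_0}$. Let $\eps$ be a small constant, and take $C_1\ge2/\eps$. Let $\Pi_M$ multiply the $n$-th Fourier coefficient by $\min(1,|n|/M)$ if $n<0$, and by $0$ otherwise. This is $\Pi$ composed with the identity minus a Fej\'er mean, so it is of weak type $(1,1)$ with an absolute constant. Away from $s=0$ its kernel is
\[
\frac1M\sum_{n=1}^M\frac{e^{-ins}}{1-e^{-is}}=O\Big(\frac1{Ms^2}\Big),\qquad|s|\le\pi.
\]
Put $T=\Pi_MH$, so that $\|T\|\ge1$. Divide $\TT$ into equal arcs of length $y_1\in[1/(\eps M),2/(\eps M)]$. Call an arc $I$ good if $v(t_I+iy_1)<\eps$ for some $t_I\in I$. For a good arc put $\gamma=V(t_I+iy_1)$. Then $|\gamma|\ge\frac12$ and
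\[
\Po_{y_1}|V-\gamma|^2(t_I)\le1-|\gamma|^2\le2\eps,\qquad\text{so}\qquad\int_{3I}|V-\gamma|^2\le C\eps|I|.
\]
Write
\[
\gamma T=\Pi_M(VH)+\Pi_M\big((\gamma-V)H\one_{\TT\setminus3I}\big)+\Pi_M\big((\gamma-V)H\one_{3I}\big).
\]
The first term has norm at most $e^{-C_1}\le\eps$. On $I$, the second is bounded by the convolution of $|H|$ with $C\one_{\{|s|\ge y_1\}}/(Ms^2)$. This convolution does not depend on $I$ and has norm at most $CB\eps$. The third term exceeds $c_0/4$ on a set of measure at most $C(\eps|I|)^{1/2}\|H\one_{3I}\|$. By Cauchy--Schwarz, these measures add up to at most $CB\sqrt\eps$.

So for small $\eps$, the points of good arcs at which $|T|\ge c_0$ have measure at most $c_0$. By (\ref{eq:Z}), the part of $E$ outside the good arcs has measure at least $c_0$. This is (\ref{eq:F}) with $c=\eps/A_0$.
\end{proof}

\section{Proof of theorem \ref{thm:thin}}\label{sec:thin}

We measure how large a part of a finite-dimensional space of multipliers is available at a typical point. Then we show that each new prime increases this proportion by a factor of almost $1/\sigma$.

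\step{1} Let $\mathcal A$ be the algebra of restrictions to $S$ of periodic sequences. It is spanned by the characters $\chi_\beta(n)=e^{in\beta}$, $\beta\in2\pi\mathbb Q$. Put
\[
K(t)=\operatorname{span}\{\chi_\beta:t+\beta\in E\}.
\]
We must show that $K(t)=\mathcal A$ for almost every $t$. Clearly
\begin{equation}\label{eq:shift}
\chi_\beta K(t+\beta)=K(t).
\end{equation}
Let $J$ be the set of elements which belong to $K(t)$ for almost every $t$. By (\ref{eq:shift}) it is an ideal. Its dimension is countable, so $J\subset K(t)$ for almost every $t$.

Assume by contradiction that $J\ne\mathcal A$, and replace $\mathcal A$ and $K(t)$ by their images modulo $J$. Then (\ref{eq:shift}) still holds, $1\ne0$, and
\begin{equation}\label{eq:none}
\text{no nonzero element of $\mathcal A$ lies in $K(t)$ for almost every $t$.}
\end{equation}

\step{2} Let $Y\ne0$ be a finite-dimensional subspace of $\mathcal A$. For each $t$, the space $Y\cap K(t)$ is the intersection of $Y$ with the span of finitely many characters. So it takes countably many values, each on a measurable set. Define
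\[
\delta(Y)=\frac1{\dim Y}\int_\TT\dim(Y\cap K(t)),\qquad\delta^*=\sup_Y\delta(Y)\le1.
\]
Since $1\in K(t)$ for $t\in E$, we have $\delta^*\ge|E|>0$. Fix numbers
\[
\sigma\delta^*<\delta'<\delta<\delta^*,
\]
and choose $Y$ of least dimension with $\delta(Y)\ge\delta$. Every proper subspace $Y_0$ then has $\int\dim(Y_0\cap K(t))\le\delta\dim Y_0$. Subtracting, we see that the family $Y\cap K(t)$ satisfies (\ref{eq:stable}). Let $F_\ell$ be the sets given by lemma \ref{lem:span}.

\step{3} Let $\ell$ be a large prime for which the set $R_\ell$ of residues of $S$ has at most $\sigma\ell$ elements. Let $\pi_r\in\mathcal A$ be the indicator of the class $r$. The $\pi_r$, $r\in R_\ell$, are orthogonal idempotents with sum $1$, and $\chi_{2\pi a/\ell}=\sum_re^{2\pi ira/\ell}\pi_r$. Put
\[
Y'=\bigoplus_{r\in R_\ell}\pi_rY\supset Y.
\]
Let $R\subset R_\ell$ consist of the $\min(\lfloor\delta'\ell\rfloor,\#R_\ell)$ residues for which $\dim\pi_rY$ is largest.

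Take $t\in F_\ell$. If $y\in Y\cap K(t+2\pi a/\ell)$, then by (\ref{eq:shift})
\[
\sum_{r\in R_\ell}e^{2\pi ira/\ell}\pi_ry\in Y'\cap K(t).
\]
By lemma \ref{lem:span}, the projections of these vectors span $\bigoplus_{r\in R}\pi_rY$. Hence
\[
\dim(Y'\cap K(t))\ge\frac{\#R}{\#R_\ell}\dim Y'\qquad\forall t\in F_\ell.
\]
If $R=R_\ell$ for infinitely many of our primes, then $Y\subset K(t)$ on sets of measure tending to $1$, contrary to (\ref{eq:none}). Otherwise, for all large such primes,
\[
\delta^*\ge\delta(Y')\ge|F_\ell|\frac{\lfloor\delta'\ell\rfloor}{\sigma\ell}\longrightarrow\frac{\delta'}\sigma>\delta^*.
\]
This is again a contradiction, and the theorem is proved.\qed

\section{Proof of theorem \ref{thm:gap}}\label{sec:gap}

\step{1} We view $G$ as a function of $w=t+iy$. By the theorems of Carleson \cite{C66} and Egorov, there is a closed set $E$ of positive measure on which the series of $h$ converges uniformly, and on which $G\to-h$ uniformly within the cones of $\Omega_0$. Then $G$ is bounded and continuous on $\overline{\Omega_0}$. For $N\ge0$ put
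\[
U_N(w)=e^{iNw}\Big(G(w)+\sum_{q\le N}a_qe^{-iqw}\Big),\qquad r(N)=\Big(\sum_{q>N}|a_q|^2\Big)^{1/2}.
\]
The partial sums of the analytic polynomials $\sum_{q\le N}a_qe^{i(N-q)t}$ are bounded on $E$, uniformly in $N$. By Abel summation, as in \cite[lemma 1]{KO12}, these polynomials are uniformly bounded on $\Omega_0$. Multiplying $G$ and $h$ by a constant, we may assume
\[
\|h\|\le1/e,\qquad|U_N|\le1/e\ \text{ on }\overline{\Omega_0}\quad\forall N.
\]
Define
\[
x_j=\log\frac1{r(2^j)},\qquad\Delta_j=x_{j+1}-x_j,\qquad\alpha_j=\frac{\Delta_j+1}{x_j}.
\]

If $\liminf2^{-j}x_j>0$, the $a_q$ decay exponentially. Then $h$ is analytic in $|z|>1-\eps$ and vanishes at infinity. By Privalov's theorem $G=-h$ in an annulus, and by Liouville's theorem both vanish. So from now on we assume
\begin{equation}\label{eq:liminf}
\liminf2^{-j}x_j=0,
\end{equation}
and seek a contradiction. Note that the $x_j$ are now finite and increase to infinity.

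\step{2} We first combine lemmas \ref{lem:V} and \ref{lem:main}. Let $C_2$ be a large constant. Suppose that
\begin{equation}\label{eq:hyp}
\begin{gathered}
A\ge1,\qquad\Delta_{j-1}\le2A,\qquad\Delta_j\ge A-1,\qquad x=x_j+C_2A,\\
N\le2^{j-1},\qquad r(N')\le e^{-x},
\end{gathered}
\end{equation}
where $N'=\infty$ is allowed. Suppose that lemma \ref{lem:V} is applied, with this $x$, to a function
\[
H=\sum_{N<q\le N'}b_qe^{-i(q-N)t},\qquad|a_q|\le|b_q|\le e|a_q|.
\]
We claim that the resulting $u$ satisfies
\begin{equation}\label{eq:gain}
\int_E\min\big(xu(t+iy),A\big)\ge c_1A\qquad\text{whenever }\ 2C_1A2^{-j}\le y-\eta\le y_*.
\end{equation}

To see this, take $M=2^{j-1}$ and $\widetilde H=\sum_{M<q\le N'}b_qe^{-i(q-M)t}$. It differs from $e^{i(M-N)t}H$ by an analytic polynomial, so $\|\Pi(V\widetilde H)\|\le\|\Pi(VH)\|\le Ce^{-x}$. In the notation of lemma \ref{lem:main}, $\rho=\|\widetilde H_1\|\ge\frac12e^{-x_j}$. Also $\|\widetilde H\|\le e^{1-x_{j-1}}$ and $\|\widetilde H_2\|\le e^{1-x_{j+1}}$. So if $C_2$ is large, all the hypotheses of that lemma hold for $\widetilde H$ and $V(\cdot+i\eta)$, and (\ref{eq:gain}) follows.

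\step{3} Next we show that
\begin{equation}\label{eq:alpha}
\alpha_j\to0,\qquad\text{and hence}\qquad\log x_j=o(j).
\end{equation}
Fix $0<\delta<1$ and a small $\eps$. Suppose that $j$ is large, $x_j\le\eps2^j$ and $\Delta_j>\delta x_j$. Let $m\ge0$ be the least integer with $\Delta_{j-m-1}\le2^{m+1}\delta x_j$. All increments before $\Delta_j$ are at most $x_j$, so $2^m\le1/\delta$. Thus $A=2^m\delta x_j$ lies in $[\delta x_j,x_j]$, and $\Delta_{j-m-1}\le2A$, $\Delta_{j-m}>A$.

Apply step 2 at the index $j-m$, with $\eta=0$, $N=0$, $N'=\infty$, $\Phi=G$ and $H=h$. Here $W=0$, so $u=2\Po_y\one_{\TT\setminus E}$. With $y=2C_1\eps/\delta$, (\ref{eq:gain}) gives
\[
c_1\delta\le2(1+C_2)\,\omega(2C_1\eps/\delta).
\]
This is false if $\eps$ is small in terms of $\delta$.

So for large $j$, the inequality $x_j\le\eps2^j$ implies $\Delta_j\le\delta x_j$, and therefore $x_{j+1}\le\eps2^{j+1}$. By (\ref{eq:liminf}) and induction, $\Delta_j\le\delta x_j$ for all large $j$. This proves (\ref{eq:alpha}).

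\step{4} The quantity which we follow from scale to scale is
\[
\tau(N,x)=\int_{E_{1/N}}\varphi_x\big(e|U_N(t+i/N)|\big),\qquad1\le x\le\log\frac1{r(N)}.
\]
It lies in $[0,1]$ and is non-decreasing in $x$. Apply lemma \ref{lem:V}(ii) with $\eta=0$, $x'=x$, $\Phi=U_N$ and $H=\sum_{q>N}a_qe^{-i(q-N)t}$. Again $W=0$, and we get
\begin{equation}\label{eq:tausmall}
\tau(N,x)\le\frac2x+2\omega(1/N)+2|E_{1/N}\setminus E|\longrightarrow0\qquad(N,x\to\infty).
\end{equation}

Put $n_j=\lceil\log_2x_j\rceil$. By (\ref{eq:alpha}), $j-n_j\to\infty$. Call $j$ \emph{dominant} if
\[
\alpha_k\le2\alpha_j\qquad\text{for all }j-n_j\le k\le j.
\]
With a constant $K\ge10$ to be fixed shortly, define
\[
N_j=2^{j-n_j},\qquad x_j^-=(1-2K\alpha_j)x_{j-n_j},\qquad x_j^+=(1+C_2\alpha_j)x_j,
\]
and for $y'<y$ put
\[
\theta(y,y')=\int_{E_y}\Po_{y-y'}\one_{\TT\setminus E_{y'}}.
\]

\step{5} The main estimate is the following. \emph{If $j$ is large and dominant, and $r(N')\le\exp(-x_j^+)$, then $N'\ge2N_j$ and}
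\begin{equation}\label{eq:step}
\tau(N',x_j^+)\ge\tau(N_j,x_j^-)+\frac{c_1}4\alpha_j-2\theta(1/N_j,1/N').
\end{equation}

We drop the index $j$ from $N_j$, $\alpha_j$ and $x_j^\pm$, and write $y=1/N$, $y'=1/N'$. Since $x^+>x_j$, we have $N'>2^j\ge2N$. Apply lemma \ref{lem:V} with $\eta=y'$, $x=x^+$, $\Phi=U_N$ and
\[
H(t)=\sum_{N<q\le N'}a_qe^{-i(q-N)(t+iy')}.
\]
Then $\|H\|\le e\,r(N)\le1$. On the base, $W=e^{-i(N'-N)w}U_{N'}$, so $|W|\le e|U_{N'}|\le1$. From the definition of $u$,
\begin{equation}\label{eq:upper}
\int_{E_y}u(t+iy)\le\tau(N',x^+)+2\theta(y,y').
\end{equation}

Take $A=\Delta_j+1=\alpha x_j$. Dominance gives $\Delta_{j-1}\le2A$, so (\ref{eq:hyp}) holds. For large $j$ we have $y\le y_*$ and $y-y'\ge x_j2^{-j-1}\ge2C_1A2^{-j}$. Also $x_j\le x^+\le2x_j$. So (\ref{eq:gain}) gives
\begin{equation}\label{eq:gain2}
\int_E\min\big(u(t+iy),\alpha\big)\ge\frac{c_1}2\alpha.
\end{equation}

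It remains to show that this gain comes on top of $\tau(N,x^-)$. Put $\xi=x_{j-n_j}=\log(1/r(N))$ and $x'=(1-K\alpha)\xi$. Dominance gives $1/\xi\le2\alpha$, so $1/x'\le4\alpha$ for large $j$. On $E_y$ consider the functions
\[
f=\varphi_{x^-}\big(e|U_N(t+iy)|\big),\qquad g=u(t+iy)+\frac{e^{x'}}{x'}\Po_{y-y'}|H|.
\]
The second term of $g$ has integral at most $4\alpha e^{1-K\alpha\xi}\le4\alpha e^{1-K/2}$. Where $f>0$ we have $\log|U_N|=-1-x^-(1-f)$, so lemma \ref{lem:V}(ii) gives
\[
g\ge1+\frac{\log|U_N|}{x'}=f+(1-f)\frac{x'-x^-}{x'}-\frac1{x'}\ge f+(1-f)K\alpha-4\alpha.
\]
Thus $g-f\ge\alpha$ where $0<f\le\frac12$, and $g-f\ge-4\alpha$ where $f>\frac12$. Where $f=0$ we have $g-f\ge u$. In all cases
\[
g-f\ge\min(u,\alpha)-5\alpha\one_{\{f>1/2\}}.
\]
Now $\int_{E_y}f=\tau(N,x^-)$, so $|\{f>\frac12\}|\le2\tau(N,x^-)$. Integrating and using (\ref{eq:gain2}),
\[
\int_{E_y}u(t+iy)\ge\tau(N,x^-)+\alpha\Big(\frac{c_1}2-10\tau(N,x^-)-4e^{1-K/2}\Big).
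\]
Fix $K$ so that $4e^{1-K/2}\le c_1/8$. By (\ref{eq:tausmall}), the bracket is at least $c_1/4$ for large $j$. Together with (\ref{eq:upper}), this proves (\ref{eq:step}).

\step{6} We now find many dominant indices whose ranges $[x_j^-,x_j^+]$ do not overlap. The right scale is $\zeta_j=\log\log x_j$. We shall use that $\log x_{k+1}-\log x_k\le\alpha_k$, and that $n_k\le2\log x_k$ for large $k$.

For a large dominant $j$, these facts give $\log x_{j-n_j}\ge(1-4\alpha_j)\log x_j$. Hence, for a suitable constant $C_3\ge9$, both $\log\log x_j^-$ and $\log\log x_j^+$ lie in
\[
B_j=[\zeta_j-C_3\alpha_j,\ \zeta_j+C_3\alpha_j].
\]

We claim that for every $j_0$, the $B_j$ with $j\ge j_0$ dominant cover a half-line. Start from a large $k$. If it is not dominant, pass to an index $k'\in[k-n_k,k]$ at which $\alpha$ is largest. Then $\alpha_{k'}>2\alpha_k$ and $\log x_{k'}\ge(1-2\alpha_{k'})\log x_k$, so $\zeta_k-\zeta_{k'}\le4\alpha_{k'}$. Repeat this move. The values of $\alpha$ at least double each time, so the total decrease of $\zeta$ is at most $8$ times the current value of $\alpha$. By (\ref{eq:alpha}), the process therefore stays among large indices, and it must stop. It stops at a dominant $j$ with $\alpha_j\ge\alpha_k$ and $0\le\zeta_k-\zeta_j\le8\alpha_j$. Since $\zeta_{k+1}-\zeta_k\le\alpha_k$, we get $[\zeta_k,\zeta_{k+1}]\subset B_j$, which proves the claim.

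The family $\{B_j\}$ is locally finite. A minimal subcover of a segment splits into two families of disjoint intervals. Taking the segment long, we find large dominant indices $j(1),\dotsc,j(m+1)$ such that
\[
x^+_{j(k)}<x^-_{j(k+1)}\quad(1\le k\le m),\qquad\sum_{k=1}^m\alpha_{j(k)}\ \text{ is as large as we wish.}
\]

\step{7} Put $y_k=1/N_{j(k)}$. Apply (\ref{eq:step}) with $j=j(k)$ and $N'=N_{j(k+1)}$. This is allowed, since $\log(1/r(N'))\ge x^-_{j(k+1)}>x^+_{j(k)}$. In particular $y_{k+1}\le y_k/2$. As $\tau$ is non-decreasing in $x$ and lies in $[0,1]$, summing over $k$ gives
\begin{equation}\label{eq:sum}
\frac{c_1}4\sum_{k=1}^m\alpha_{j(k)}\le1+2\sum_{k=1}^m\theta(y_k,y_{k+1}).
\end{equation}
If $d(t)>y$, then $\Po_{y-y'}\one_{E_y}(t)\le Cy/d(t)$. By the symmetry of the Poisson kernel,
\[
\theta(y_k,y_{k+1})\le|E_{y_k}\setminus E_{y_{k+1}}|+C\int_{\{d>y_k\}}\frac{y_k}{d(t)}.
\]
The first terms telescope, and for each $t$ the sum of $y_k/d(t)$ over $y_k<d(t)$ is at most $2$. So the right side of (\ref{eq:sum}) is bounded by an absolute constant. This contradicts step 6, and theorem \ref{thm:gap} is proved.\qed

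\section{Proof of theorem \ref{thm:main}}\label{sec:main}

\step{1} Consider first $\Lambda=\ZZ^+\cup Q$. Suppose a series (\ref{eq:series}) converges to zero on a set $E$ of positive measure, which we may take closed. We use Plessner's theorem \cite[\S VIII.23]{B64}: \emph{if a trigonometric series converges on $E$, then its positive and negative parts converge almost everywhere on $E$.} Applying (\ref{eq:Z}) to differences of partial sums, we see that the negative part converges in $L^2$, to some $h$. The rest of the series defines an analytic function $G$ in the disk. By Abel's theorem, $G$ has non-tangential limit $-h$ almost everywhere on $E$. By theorem \ref{thm:gap}, the series is trivial.

Now let $f\in L^1$ have spectrum in $\Lambda$ and vanish on $E$. By (\ref{eq:Z}) and the weak type of $\Pi$, the negative parts of the Fej\'er means of $f$ are bounded in $L^2$. So $f=G+h$ with $G\in H^1$ and $h=\Pi f\in L^2$, and theorem \ref{thm:gap} again applies. This proves (a) and (b) for $s=0$.

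\step{2} If $P$ has degree $D\ge2$, then $P(\ZZ)$ is thin. This is well known, and we recall a power sum argument. Take a large prime $\ell\equiv1\pmod D$, and put $k=(\ell-1)/D$. Let $\nu(c)+1$ be the number of solutions of $P(x)=c$ in $\ZZ/\ell$. For $0\le m\le k$ we have
\[
\sum_c\nu(c)c^m\equiv\sum_xP(x)^m\pmod\ell,
\]
and the right side is zero for $m<k$ and nonzero for $m=k$. By Vandermonde's determinant, $\nu\ne0$ at more than $k$ points. Since $\nu\ge-1$ and $\sum\nu=0$, at least half of these points have $\nu=-1$. So $P$ omits at least $\ell/2D$ residues.

\step{3} Let $\overline S$ be the set of integers $n$ such that every progression $n+N\ZZ$ meets $S$. It has the same residues as $S$, so it is thin whenever $S$ is.

Let $\Lambda_0$ be a Privalov spectrum and $S$ a thin set. Let $f=\sum c(n)e^{int}$ have spectrum in $\Lambda_0\cup S$ and converge to zero on $E$, where $|E|>0$. We claim that \emph{$f$ has spectrum in $\overline S$ and converges to zero almost everywhere.}

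Let $n_0\notin\overline S$, and let $\lambda$ be the indicator of a progression $n_0+N\ZZ$ which misses $S$. Apply theorem \ref{thm:thin} to $\lambda$ and the thin set $S\cup\{n_0\}$. There are only countably many finite subsets of $2\pi\mathbb Q$. So one choice of the $\beta_k$ and $c_k$ serves for a set of $t$ of positive measure. On that set the series
\[
\sum_kc_kf(t+\beta_k)
\]
converges to zero. Its coefficients vanish on $S$, so its spectrum lies in $\Lambda_0$, and it is trivial. But its coefficient at $n_0$ is $c(n_0)$. Hence $f$ has spectrum in $\overline S$. Theorem \ref{thm:thin}, applied to $\overline S$ and $\lambda\equiv1$, now shows that $f$ converges to zero almost everywhere.

The same argument applies to integrable functions. If $\Lambda_0$ has property (a), then a function in $L^1$ with spectrum in $\Lambda_0\cup S$ which vanishes on $E$ vanishes almost everywhere. Adding the sets $P_1(\ZZ),\dotsc,P_s(\ZZ)$ one at a time proves (a).

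\step{4} For (b) it remains to check that $\overline{P(\ZZ)}$ lies in a half-line when $P$ has even degree. A half-line is a Privalov spectrum, so step 3 then shows that $\Lambda_0\cup P(\ZZ)$ is one too.

Let $n$ be an integer outside the half-line $P(\mathbb R)$. Complex conjugation permutes the roots of $P-n$ without fixed points. By the Chebotarev density theorem \cite{SL96}, it is a Frobenius element of the splitting field for infinitely many primes. Modulo all large such primes, $P-n$ has no root. Hence $n\notin\overline{P(\ZZ)}$, and the theorem is proved.\qed

\begin{rem*}
Thinness alone does not make a set a Privalov spectrum (compare \cite{A97b}). The Fourier series of the Riesz product $\prod_j(1+j^{-1/2}\cos N_jt)$, with $N_j=(9^j)!$, converges to zero almost everywhere \cite[\S V.7]{Z68}. Yet its spectrum meets at most $\sqrt\ell$ classes modulo each prime $\ell$.
\end{rem*}

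We have not proved (b) for odd degrees. By step 3, a counterexample for the cubes would have to converge to zero almost everywhere. So what is missing is the following.

\begin{qst*}
Can a nontrivial series $\sum_{k\in\ZZ}c_ke^{ik^3t}$ converge to zero almost everywhere?
\end{qst*}

\end{document}
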